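\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\def\CO{{\mathcal{O}}}
\def\OG{{\mathcal{O}G}}
\def\CA{{\mathcal{A}}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\End{\mathrm{End}}
\def\IBr{\mathrm{IBr}}
\def\Irr{\mathrm{Irr}}
\def\St{\mathrm{St}}
\def\tr{\mathrm{tr}}
\def\ten{\otimes}
\def\tenO{\otimes_{\mathcal{O}}}

\title{On the decomposition numbers of symmetric quotients of group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be an irreducible character of a finite group $G$ whose
associated quotient of the $p$-adic group algebra $\OG$ is symmetric,
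but not a matrix algebra. Kessar, Koshitani and Linckelmann proved
that $p$ divides all decomposition numbers of $\chi$. We sharpen this
in terms of the values of $\chi$. If $\chi$ is $p$-rational, then its
decomposition numbers are divisible by $p^2$, unless $p=2$ and the
nonzero ones all equal $2$; the exponent is optimal for every $p$.
We also determine exactly which rows of decomposition numbers occur:
every finite list of positive multiples of $p$ arises, already for a
solvable group. For arbitrary orders in matrix algebras we solve the
same problem over each coefficient ring $\CO$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\CO$ is a complete discrete valuation ring with maximal
ideal $\pi\CO$, whose field of fractions $K$ has characteristic zero
and whose residue field $k$ has prime characteristic $p$. When a finite
group $G$ is being considered, we enlarge $\CO$ so that it contains the
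$|G|$-th roots of unity; this is harmless by \ref{selfdual} below.
For $\chi\in\Irr_K(G)$ we write $e(\chi)$ for the associated central
idempotent of $KG$, and $d^\chi_\varphi$, with $\varphi\in\IBr_k(G)$,
for the decomposition numbers. The \emph{row} of $\chi$ is the unordered
list of the nonzero $d^\chi_\varphi$. The row is $(1)$ precisely when
$\chi$ lifts an irreducible Brauer character, and this is also the
condition for the quotient $\OG e(\chi)$ of $\OG$ to be a matrix algebra
over $\CO$ \cite[4.1]{KKL}. Kessar, Koshitani and Linckelmann showed in
\cite[Theorem 1.1]{KKL} that if $\OG e(\chi)$ is symmetric, then the
row of $\chi$ is $(1)$ or consists of multiples of $p$. We strengthen
this theorem, and we determine all rows that occur.

Let $\nu_\chi$ be the valuation with value group $\Z$ on the field
$\Q_p(\chi)$ generated by the values of $\chi$. Set
$$\epsilon(\chi)=\nu_\chi(p)\ ,\qquad
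r(\chi)=\min_{g\in G}\ \nu_\chi(\chi(g))\ .$$
Thus $\epsilon(\chi)$ is the ramification index of $\Q_p(\chi)$ over $\Q_p$.

\begin{Theorem} \label{main}
Let $G$ be a finite group and let $\chi\in\Irr_K(G)$ be such that
$\OG e(\chi)$ is symmetric. Set $r=r(\chi)$ and $\epsilon=\epsilon(\chi)$.
Then one of the following holds.

\smallskip\noindent (i)
We have $r=0$, and $\chi$ lifts an irreducible Brauer character.

\smallskip\noindent (ii)
We have $r=1$ and $p=2$, and every nonzero $d^\chi_\varphi$ equals $2$.

\smallskip\noindent (iii)
We have $r\geq2$, and every $d^\chi_\varphi$ is divisible by
$p^{\lceil r/\epsilon\rceil}$. If $r$ is odd, then every $d^\chi_\varphi$
is moreover even.
\end{Theorem}

We deduce this from Theorem \ref{orders}, which gives the same three
alternatives for arbitrary orders and shows that there they are the only
restrictions, at least if $k$ is algebraically closed. Recall that $\chi$ is
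\emph{$p$-rational} if its values lie in a cyclotomic field of conductor
prime to $p$. In that case $\epsilon(\chi)=1$, and we gain a factor $p$.

\begin{Corollary} \label{prational}
Let $\chi\in\Irr_K(G)$ be $p$-rational, and suppose that $\OG e(\chi)$
is symmetric but not a matrix algebra. Then either $p^2$ divides
$d^\chi_\varphi$ for all $\varphi\in\IBr_k(G)$, or $p=2$ and the row of
$\chi$ is $(2,\ldots,2)$.
\end{Corollary}

The second alternative occurs for the dihedral group of order $8$.
If $p^2$ divides all $d^\chi_\varphi$, then $\chi$ has height at least two,
because every Brauer character in a block with defect group $P$ has degree
divisible by $|G:P|_p$. Hence the criterion \cite[1.5]{KKL} for
characters of height zero extends as follows.

\begin{Corollary} \label{heightone}
Let $p$ be odd, and let $\chi\in\Irr_K(G)$ be $p$-rational of height at
most one. Then $\OG e(\chi)$ is symmetric precisely when $\chi$ lifts an
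irreducible Brauer character.
\end{Corollary}

Our second theorem is the complete list of rows. It shows in particular
that a character with a symmetric quotient can have any number of modular
constituents, and that their multiplicities need not be powers of $p$.

\begin{Theorem} \label{rows}
Let $d_1,\ldots,d_l$ be positive integers, where $l\geq1$.
The following are equivalent.

\smallskip\noindent (i)
There are a finite group $G$ and $\chi\in\Irr_K(G)$ with row
$(d_1,\ldots,d_l)$ such that $\OG e(\chi)$ is symmetric.

\smallskip\noindent (ii)
There are $G$ and $\chi$ as in (i) with $G$ solvable.

\smallskip\noindent (iii)
Either $(d_1,\ldots,d_l)=(1)$, or $p$ divides every $d_i$.

\smallskip\noindent
If $p=2$ and $4$ divides every $d_i$, then $\chi$ in (ii) can be chosen
$2$-rational.
\end{Theorem}

The proof occupies \S\ref{rowsSection}. The row of a given character does
not in general decide whether its quotient is symmetric, since the
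nonsymmetric quotient in \cite[6.1]{KKL} has row $(p)$. The last statement
of \ref{rows} shows that $p^2$ in \ref{prational} cannot be replaced by
$p^3$ when $p=2$. In \S\ref{exampleSection} we prove the same for odd primes.

\begin{Proposition} \label{sharp}
For every odd prime $p$ there are a finite metabelian group $G$ and a
rational-valued $\chi\in\Irr_K(G)$ with row $(p^2,\ldots,p^2)$ such that
$\OG e(\chi)$ is symmetric.
\end{Proposition}

We do not obtain the full list of rows within the class of $p$-rational
characters of finite groups. For $p=2$, the only point left open is which
lengths occur for the row $(2,\ldots,2)$.

\medskip
Our starting point is the description of symmetrising forms in
\cite[4.2]{KKL}. The divisibility in \ref{main}\,(iii) is the argument of
\cite[4.3]{KKL}, carried out over the smallest possible ramification.
The parity condition, the analysis of the case $r=1$, and the existence
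results are, to our knowledge, new. Symmetric orders in matrix algebras
have the projective scalar property of Eisele, Geline, Kessar and
Linckelmann \cite{EGKL}, who prove related divisibility results for ranks
of lattices. The study of group rings through self-duality is developed in
Plesken's book \cite{Plesken}, and the orders in \S\ref{ordersSection} are
built with a variant of Kneser's neighbouring lattices \cite{Kneser}.
The dimension count in \S\ref{exampleSection} is modelled on the duality
for Reed--Muller codes and Gorenstein sets of points; see \cite{EP}, \cite{LSV}.

\section{Notation and basic facts} \label{backgroundSection}

Let $W$ be a free $\CO$-module of finite rank $n$. Set $\Gamma=\End_\CO(W)$
and $\bar\Gamma=\Gamma/\pi\Gamma$. By an \emph{order} we mean a unital
$\CO$-subalgebra $\Lambda$ of rank $n^2$ in such an algebra $\Gamma$.
We call $\Lambda$ \emph{split} if $\Lambda/J(\Lambda)$ is a product of matrix
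algebras over $k$. The \emph{row} of a finite-dimensional module over a
$k$-algebra is the list of the multiplicities of its distinct composition
factors, and the row of $\Lambda$ is that of $k\tenO W$. If $\Lambda$ is split,
then its row consists of the ranks of the modules $iW$, where $i$ represents
the conjugacy classes of primitive idempotents of $\Lambda$.
If $W$ is an $\OG$-lattice with irreducible character $\chi$, then the image
of $\OG$ in $\Gamma$ is an order isomorphic to $\OG e(\chi)$, and its row is
that of $\chi$.

Given an integer $r\geq0$ and an $\CO$-submodule $L$ of $K\tenO\Gamma$, set
$$L^\sharp=\{a\in K\tenO\Gamma\ |\ \tr(aL)\subseteq\pi^r\CO\}\ .$$
We have $\Gamma^\sharp=\pi^r\Gamma$, and $L^{\sharp\sharp}=L$ for every full
lattice $L$.

\begin{Lemma}[{cf. \cite[4.2]{KKL}}] \label{selfdual}
Let $\Lambda$ be an order, and define $r$ by $\tr(\Lambda)=\pi^r\CO$.
Then $\Lambda$ is symmetric if and only if $\Lambda^\sharp=\Lambda$.
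For any extension $\CO\subseteq\CO'$ of complete discrete valuation rings,
$\Lambda$ is symmetric if and only if $\CO'\tenO\Lambda$ is symmetric.
\end{Lemma}

\begin{proof}
Every central linear form on a matrix algebra is a multiple of $\tr$, and a
symmetrising form maps $\Lambda$ onto $\CO$. So $\Lambda$ is symmetric if
and only if the Gram determinant of $(a,b)\mapsto\pi^{-r}\tr(ab)$ on $\Lambda$
is a unit. Both assertions follow.
\end{proof}

We call $r$ the \emph{level} of the symmetric order $\Lambda$. For subsets
$U$, $U'$ of a $k$-algebra, $UU'$ denotes the $k$-span of all products $uu'$.
The symbol $\perp$ refers to the trace form on a matrix algebra over $k$.
Our groups will be shown to have symmetric quotients by the following criterion.

\begin{Lemma} \label{criterion}
Let $\Lambda$ be a unital $\CO$-subalgebra of $\Gamma$, let
$0\neq\varpi\in\pi\CO$, and let $s\geq1$. For $j\geq0$ let $F_j$ be the image
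in $\bar\Gamma$ of $\{a\in\Gamma\ |\ \varpi^ja\in\Lambda\}$.
Then $F_j\subseteq F_{j+1}$ and $F_iF_j\subseteq F_{i+j}$. If
$$\tr(\Lambda)\subseteq\varpi^s\CO\ ,\qquad F_s=\bar\Gamma\ ,\qquad
\sum_{j=0}^{s-1}\dim F_j\geq\frac{sn^2}{2}\ ,$$
then $\Lambda$ is a symmetric order.
\end{Lemma}

\begin{proof}
The two inclusions are clear. Lifting a basis of $\bar\Gamma$ adapted to
the chain $(F_j)$, we get a basis $(a_i)$ of $\Gamma$ and integers $j_i\geq0$
with $\varpi^{j_i}a_i\in\Lambda$ and
$$\sum_ij_i=\sum_{j=0}^{s-1}(n^2-\dim F_j)\leq\frac{sn^2}{2}\ .$$
Let $L$ be the span of the $\varpi^{j_i}a_i$. The form $\varpi^{-s}\tr(ab)$
is integral on $\Lambda$. Its Gram determinant on $L$ is a unit times
$\varpi^{2\sum j_i-sn^2}$. This lies in $\CO$ and the exponent is not
positive, so it is a unit. Taking duals for this form gives
$L\subseteq\Lambda\subseteq\Lambda^\sharp\subseteq L^\sharp=L$.
\end{proof}

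\section{On symmetric orders in matrix algebras} \label{ordersSection}

In the next theorem $\CO$ is arbitrary and is not enlarged.

\begin{Theorem} \label{orders}
Suppose that there is a split symmetric order of level $r$ with row
$(d_1,\ldots,d_l)$. Then one of the following holds.

\smallskip\noindent (i)
We have $r=0$, and the row is $(1)$.

\smallskip\noindent (ii)
We have $r=1$, $p=2$, and $d_i=2$ for all $i$.

\smallskip\noindent (iii)
We have $r\geq2$, and for all $i$ we have $d_i\in\pi^r\CO$ and $rd_i\in2\Z$.

\smallskip\noindent
Conversely, suppose that $r$ and the positive integers $d_1,\ldots,d_l$
satisfy one of these conditions, and that $-1$ is a square in $k$ if $r$ is odd.
Then there is a split symmetric order of level $r$ with row $(d_1,\ldots,d_l)$.
\end{Theorem}

\begin{proof}
Let $\Lambda\subseteq\Gamma$ be split symmetric of level $r$. Dualising gives
$\pi^r\Gamma\subseteq\Lambda$. If $r=0$, then $\Lambda=\Gamma$ and (i) holds.
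Let $r\geq1$, and let $i$ be a primitive idempotent of $\Lambda$.
The summand $i\Lambda i$ is orthogonal to the other three Peirce components,
so it is a symmetric order of level $r$ in $\End_\CO(iW)$. We may therefore
assume that $\Lambda$ is split local, with row $(d)$, where $d$ is the rank of $W$.

We have $d=\tr(1)\in\pi^r\CO$. By duality, $\Gamma/\Lambda$ and
$\Lambda/\pi^r\Gamma$ have the same length, which must be $rd^2/2$.
Hence $rd$ is even. If $r=1$, then $\Lambda/\pi\Gamma$ is a split local
subalgebra of $M_d(k)$ of dimension $d^2/2$. Its radical has codimension one
and consists of strictly upper triangular matrices in a suitable basis. Thus
$$\frac{d^2}{2}\leq1+\frac{d(d-1)}{2}\ ,$$
that is, $d\leq2$. As $p$ divides $d$, we obtain $d=p=2$.

We turn to the converse. In case (i) take $\Lambda=\CO$. Otherwise let
$n=\sum_id_i$ and $\Gamma=M_n(\CO)$. Let $e_1,\ldots,e_l$ be the diagonal
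idempotents belonging to consecutive blocks of sizes $d_1,\ldots,d_l$, and set
$B=\bigoplus_i\CO e_i$. If $r=2s$, put $L=\pi^s\Gamma$. If $r=2s+1$, then all
$d_i$ are even. Choose $\iota\in k$ with $\iota^2=-1$, and let $C\subseteq M_n(k)$
be spanned by the strictly upper triangular matrices and the matrices
$E_{2j-1,2j-1}+\iota E_{2j,2j}$ for $1\leq j\leq n/2$, where the $E_{a,b}$ are
the matrix units. This space is totally isotropic of dimension $n^2/2$.
Put $L=\pi^s\tilde C$, where $\tilde C$ is the preimage of $C$ in $\Gamma$.
In both cases $L$ is a $B$-$B$-bimodule with $L^\sharp=L$.

In case (ii) we have $\iota=1$. So $C$ is a subalgebra whose semisimple
quotient is $\bigoplus_ike_i$, and $\Lambda=L$ is the required order.

In case (iii) we have $s\geq1$, whence $L\subseteq\pi\Gamma$ and
$L\cdot L\subseteq\pi^{2s}\Gamma\subseteq L$. Also $B\subseteq B^\sharp$, because
$d_i\in\pi^r\CO$. Set
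$$L_0=L\cap B^\sharp=(L+B)^\sharp\ ,\qquad\Lambda=B+L_0\ .$$
The modular law gives $\Lambda^\sharp=B^\sharp\cap(L+B)=\Lambda$.
The lattice $L_0$ is a $B$-$B$-bimodule. For $x,y\in L_0$ we have $xy\in L$,
and $\tr(xye_i)\in\pi^r\CO$ since $x$ and $ye_i$ lie in $L=L^\sharp$.
Thus $xy\in L_0$, and $\Lambda$ is a symmetric order of level $r$.
Its image in $\bar\Gamma$ is $\bigoplus_ike_i$, and the kernel
$\Lambda\cap\pi\Gamma$ lies in $J(\Lambda)$. Hence $\Lambda$ is split, with row
$(d_1,\ldots,d_l)$.
\end{proof}

Only the levels $0$, $1$ and $2$ are needed to realise the rows allowed by
\ref{orders}, so the following requires no hypothesis on $k$.

\begin{Corollary}
The rows other than $(1)$ of split symmetric orders over $\CO$ are exactly
the following. If $p\in\pi^2\CO$, they are all lists of positive multiples of $p$.
If $p\notin\pi^2\CO$, they are all lists of positive multiples of $p^2$,
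together with all lists $(2,\ldots,2)$ when $p=2$.
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{main}]
Set $F=\Q_p(\chi)$. The algebra $FGe(\chi)$ is central simple over the local
field $F$, so it has a finite unramified splitting field $F'$; see
\cite[Chapter XII]{Serre}. We may assume that $F'$ contains the
$|G|_{p'}$-th roots of unity and, after enlarging $K$, that $F'\subseteq K$.
Let $\CO'$ be the valuation ring of $F'$. Its residue field is a splitting field
for $G$. So $\Lambda=\CO'Ge(\chi)$ is a split order over $\CO'$ with the same
row as $\chi$, and it is symmetric by \ref{selfdual}. The ideal $\tr(\Lambda)$
is generated by the values of $\chi$. Since $F'/F$ is unramified, $\Lambda$ has
level $r(\chi)$, and $p$ has valuation $\epsilon(\chi)$ in $\CO'$.
Now apply \ref{orders} over $\CO'$.
\end{proof}

\section{Proof of Theorem \ref{rows}} \label{rowsSection}

For a finite set $X$ let $\CO[X]$ and $k[X]$ be the free modules with basis $X$,
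and put $M(X)=\End_k(k[X])$. Functions on $X$ are regarded as diagonal matrices.
By a \emph{monomial group on $X$} we mean a finite group $H$ of monomial matrices
on $\CO[X]$ whose nonzero entries are roots of unity of order prime to $p$.
Such a group permutes $X$. We write $B(H)$ for the span of its image in $M(X)$,
and its \emph{row} is that of $k[X]$. If $H$ is transitive and $V$ is a nonzero
$H$-stable subspace of $\F_p^X$, then the functions in $V$ have no common zero, and
\begin{equation} \label{full}
k^XB(H)=M(X)\ ,\qquad VM(X)=M(X)\ .
\end{equation}

We call $H$ \emph{regular} if it is transitive and every element fixing a point
of $X$ is a scalar matrix. In that case
\begin{equation} \label{regular}
M(X)=\bigoplus_t\ k^Xt\ ,
\end{equation}
where $t$ runs over representatives of $H$ modulo its scalar matrices.
The summands $k^Xt$ and $k^Xt'$ are orthogonal unless $tt'$ is scalar.

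Let $V\subseteq\F_p^X$ be $H$-stable, and let $\zeta\neq1$ be a root of unity of
$p$-power order. We consider the finite group
$$G(H,V,\zeta)=\{\zeta^fh\ |\ h\in H,\ f:X\to\Z,\ (f\bmod p)\in V\}\ .$$
The matrices $\zeta^f$ form an abelian normal $p$-subgroup which acts trivially on
$k[X]$. Let $\Lambda$ be the $\CO$-span of this group, and put $\varpi=\zeta-1$.
Then $\zeta^f\equiv1+\varpi f$ modulo $\varpi^2$. In the notation of
\ref{criterion} we therefore have $B(H)\subseteq F_0$ and $V\subseteq F_1$, so
\begin{equation} \label{filtration}
V^iB(H)\subseteq F_j\qquad(0\leq i\leq j)\ .
\end{equation}
If $\Lambda$ satisfies the hypotheses of \ref{criterion}, then the character $\chi$
of $\CO[X]$ is irreducible, the associated quotient is the symmetric order
$\Lambda$, and the row of $\chi$ is the row of $H$.

Fix a power $\delta>1$ of $p$. We say that $(H,V)$ is an \emph{admissible pair}
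on $X$ if $H$ is a solvable transitive monomial group on $X$, if $V$ is a nonzero
$H$-stable subspace of $\F_p^X$, and if
$$\tr(H)\subseteq\delta\CO\ ,\qquad VB(H)=B(H)^\perp\ .$$

\begin{Lemma} \label{admissible}
Let $(H,V)$ be an admissible pair on $X$ with $VV=k^X$, and suppose that
$\varpi^2$ divides $\delta$. Then $G=G(H,V,\zeta)$ is solvable and has an
irreducible character $\chi$, afforded by $\CO[X]$, such that $\OG e(\chi)$ is
symmetric and $\chi$ has the same row as $H$.
\end{Lemma}

\begin{proof}
We check \ref{criterion} with $s=2$. For $\zeta^fh\in G$ we have
$$\tr(\zeta^fh)\equiv\tr(h)+\varpi\,\tr(fh)\pmod{\varpi^2}\ .$$
The first term is divisible by $\varpi^2$. Since $V\subseteq B(H)^\perp$, the
element $\tr(fh)$ maps to zero in $k$. It lies in an unramified extension of
$\Z_p$, so it is divisible by $p$, hence by $\varpi$.
Thus $\tr(\Lambda)\subseteq\varpi^2\CO$. By \eqref{filtration} we have
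$B(H)\subseteq F_0$ and $B(H)^\perp\subseteq F_1$, so
$\dim F_0+\dim F_1\geq|X|^2$. Finally $F_2\supseteq VVB(H)=M(X)$ by \eqref{full}.
\end{proof}

We construct admissible pairs by induction on the length of the row.
For a positive integer $c=p^am$, with $m$ prime to $p$, let
$S_c=\Z/p^a\times\Z/m\times\Z/m$, and let $\xi$ be a primitive $m$-th root of unity.
Let $E_c$ be the monomial group on $S_c$ generated by the three maps which send
the basis vector $(t,i,j)$ to
$$(t+1,i,j)\ ,\qquad(t,i+1,j)\ ,\qquad\xi^i\cdot(t,i,j+1)\ .$$

\begin{Lemma} \label{start}
The group $E_c$ is nilpotent and regular, with row $(c)$. If $\delta$ divides $c$
and $V$ is the space of functions $S_c\to\F_p$ with sum zero, then $(E_c,V)$ is
admissible, and $VV=k^{S_c}$ unless $c=2$.
\end{Lemma}

\begin{proof}
The first generator is central of order $p^a$. The other two have order $m$ and
commute up to the scalar $\xi$, so they generate a $k$-algebra isomorphic to
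$M_m(k)$. Hence $E_c$ is nilpotent and regular, and $k[S_c]$ has a unique
composition factor, of dimension $m$ and multiplicity $p^am=c$.

Let $\delta$ divide $c$. The trace of an element of $E_c$ is zero or a root of
unity times $|S_c|$, so it lies in $\delta\CO$. By \eqref{regular} we have
$B(E_c)=\bigoplus_tkt$ and $B(E_c)^\perp=\bigoplus_t(kV)t=VB(E_c)$.
If $c\neq2$, then $|S_c|\geq3$. For distinct points $x,y,z$ the characteristic
functions satisfy $1_x=(1_x-1_y)(1_x-1_z)$, which proves the last claim.
\end{proof}

Put $q=2$ if $p$ is odd and $q=3$ if $p=2$. Let $\omega$ be a primitive $q$-th root
of unity. The induction step uses the following configuration.

\begin{Lemma} \label{stars}
Let $d$ be a positive multiple of $\delta$. There are a solvable regular monomial
group $E$ on a set $Y$, a transitive $E$-set $\Omega$, and $E$-equivariant maps
$\partial_u:Y\to\Omega$ for $u\in\F_q^\times$, with the following properties.
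For $v\in\Omega$ write
$$\St(v)=\{(u,y)\in\F_q^\times\times Y\ |\ \partial_u(y)=v\}\ .$$

\smallskip\noindent (i)
The size of $\St(v)$ is divisible by $\delta$. The stabiliser $E_v$ acts with row
$(d)$ on the subspace $k[\St(v)]$ of $\bigoplus_{u\in\F_q^\times}k[Y]$.

\smallskip\noindent (ii)
There is a nonzero $E$-stable subspace $V_1\subseteq\F_p^Y$ such that, for each $v$,
the functions $(u,y)\mapsto f(y)$ with $f\in V_1$ restrict on $\St(v)$ to exactly
the $\F_p$-valued functions with sum zero.

\smallskip\noindent (iii)
If $q=3$, then $Y$ is the edge set of a simple bipartite graph with vertex set
$\Omega$, the edge $y$ having endpoints $\partial_1(y)$ and $\partial_{-1}(y)$.
\end{Lemma}

\begin{proof}
If $p$ is odd, take $E=E_d$ and $Y=S_d$, let $\Omega$ be a point, and let $V_1$
consist of the functions with sum zero.

Let $p=2$. Set $S=S_{d/2}$, $Y=S\times S\times\Z/4$ and $\Omega=S\times\Z/4$.
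Let $E$ be generated by $E_{d/2}\ten E_{d/2}\ten1$ and the permutation
$\tau:(s,t,j)\mapsto(t,s,j+1)$. Then $E$ is solvable and regular.
On $\Omega$, let the first copy of $E_{d/2}$ permute the layers $S\times\{j\}$ with
$j$ even in the natural way, fixing the other layers pointwise. Let the second copy
act likewise on the layers with $j$ odd, and set $\tau(s,j)=(s,j+1)$. The maps
$$(\partial_1,\partial_{-1})(s,t,j)=
\begin{cases}((s,j),(t,j+1))&\text{if $j$ is even,}\\
((t,j),(s,j+1))&\text{if $j$ is odd}\end{cases}$$
are equivariant. They identify $Y$ with the edge set of the complete bipartite
graph between the even and the odd layers, which gives (iii).

For $v=(s,0)$, the set $\St(v)$ consists of the pairs $(1,(s,t,0))$ and
$(-1,(s,t,3))$ with $t\in S$. The group $E_v$ is $1\ten E_{d/2}\ten1$, and
$k[\St(v)]$ is a sum of two copies of $k[S]$. This gives (i).
Let $V_1$ consist of the functions $Y\to\F_2$ whose sum over the edges at any vertex
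is zero. Each side of the graph has at least two vertices, so any two edges at $v$
lie on a $4$-cycle. The characteristic function of this cycle belongs to $V_1$, and
(ii) follows.
\end{proof}

\begin{Proposition} \label{step}
Let $(H_0,V_0)$ be an admissible pair on $X_0$ with row $(d_1,\ldots,d_l)$, and let
$d$ be a positive multiple of $\delta$. Then there is an admissible pair $(H,V)$ on
some set $X$ with row $(d_1,\ldots,d_l,d)$ and $VV=k^X$.
\end{Proposition}

\begin{proof}
Take the data of \ref{stars}. Set $Z=X_0\times Y$ and $I=\F_q\times Z$.
The group $H_1=1\ten H_0\ten E$ acts on $\CO[I]$. We partition $I$ into the
\emph{cells}
\begin{align*}
P_y&=\{(0,x,y)\ |\ x\in X_0\}&&(y\in Y),\\
Q_{x,v}&=\{(u,x,y)\ |\ (u,y)\in\St(v)\}&&(x\in X_0,\ v\in\Omega).
\end{align*}
The group $H_1$ permutes the cells, its two orbits being the $P_y$ and the $Q_{x,v}$.
For each $z\in Z$, the $q$ points $(u,z)$ lie in distinct cells.

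\medskip\noindent\emph{The group $H$.}
Let $\CA$ be the space of functions $f:I\to\F_q$ which are constant on each cell and
have the form $f(u,z)=f_0(z)+uf_1(z)$. We claim that $\CA$ separates the cells.
If $q=2$, then every function has this form and the claim is clear.
If $q=3$, then $f$ has this form if and only if $\sum_uf(u,z)=0$ for all $z$.
Hence $\CA$ contains the following functions. For $v\in\Omega$, take the value $1$ on
all $Q_{x,v}$, the value $-1$ on those $P_y$ for which $v$ is an endpoint of $y$, and
$0$ elsewhere. For $x\in X_0$, take the value $1$ or $-1$ on $Q_{x,v}$ according to
the side of the bipartition containing $v$, and $0$ elsewhere. Since an edge is
determined by its endpoints, these functions separate the cells.

The diagonal matrices $\omega^f$ with $f\in\CA$ form an abelian $p'$-group $A$
normalised by $H_1$. Thus $H=AH_1$ is a finite solvable group. By the claim, $A$
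acts on distinct cells by distinct linear characters. So the $\CO$-span of $A$ has as
a basis the projections $e_C$ onto the cells $C$, and the $\CO$-span of $H$ is
spanned by the elements $e_C(1\ten h\ten g)$ with $h\in H_0$ and $g\in E$.

Such an element has trace zero unless $g$ is scalar. If $g$ is scalar, then its trace
is a multiple of $\tr(h)$ when $C=P_y$, and a multiple of $|\St(v)|$ when $C=Q_{x,v}$.
Hence $\tr(H)\subseteq\delta\CO$.

The inertia group in $H$ of the character of $A$ on a cell is the stabiliser of that
cell. Up to scalars, the stabiliser of $P_y$ acts on $k[P_y]$ as $H_0$ acts on $k[X_0]$,
and the stabiliser of $Q_{x,v}$ acts on $k[Q_{x,v}]$ as $E_v$ acts on $k[\St(v)]$.
The module $k[I]$ is the sum of the two modules induced from these. They lie over
different orbits of characters of $A$. By the Clifford correspondence, $k[I]$ has row
$(d_1,\ldots,d_l,d)$.

\medskip\noindent\emph{The basis $X$ and the space $V$.}
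Since $q$ is invertible in $\CO$, the vectors
$$[a,z]=\sum_{u\in\F_q}\omega^{au}\cdot(u,z)\qquad(a\in\F_q,\ z\in Z)$$
form another basis $X$ of $\CO[I]$. The group $H_1$ acts on the second coordinate, and
$$\omega^f[a,z]=\omega^{f_0(z)}\,[a+f_1(z),z]\qquad(f\in\CA)\ .$$
For every $z$ there is $f\in\CA$ with $f_1(z)\neq0$. Therefore $H$ is a transitive
monomial group on $X$.

Let $V'$ be the space of functions $X\to\F_p$ whose sum over each fibre
$\{[a,z]\ |\ a\in\F_q\}$ is zero. Let $V''=V_0\ten V_1\subseteq\F_p^Z$, viewed as a space
of functions on $X$ which are constant on the fibres. Then $V=V'+V''$ is nonzero and
$H$-stable. If $q=3$, then $V'V'=k^X$ by the identity at the end of the proof of
\ref{start}. If $q=2$, then $V'V'$ is the space of all $k$-valued functions constant on
the fibres, and $V'V''=kV'$ because $V''$ has no common zero. In both cases $VV=k^X$.

\medskip\noindent\emph{The orthogonality relation.}
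It remains to show that $VB=B^\perp$, where $B=B(H)$. We compute in the basis $I$.
Let $\Delta=\prod_{u\in\F_q}M(Z)$ be the algebra of matrices which are block diagonal
with respect to $u$. Then $B\subseteq\Delta$ and $M(I)=\Delta\oplus\Delta^\perp$, where
$\Delta^\perp$ is the sum of the off-diagonal blocks. It suffices to prove that
$$V'B=\Delta^\perp\ ,\qquad V''B=\Delta\cap B^\perp\ .$$

For $z\in Z$ and $w\in\F_q^\times$, consider the function on $X$ with value
$\omega^{-aw}$ at $[a,z]$ and value $0$ on the other fibres. These functions span $kV'$.
As an operator, this function sends $(u,z)$ to $(u+w,z)$ for all $u$, and it annihilates
the other elements of $I$. Thus $V'B\subseteq\Delta^\perp$. Multiplying it on the right by
the projection onto the cell of a given $(u,z)$, we get the matrix unit which sends
$(u,z)$ to $(u+w,z)$. Multiplying further by elements of $H_1$, which is transitive on
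$Z$, we get all off-diagonal matrix units up to nonzero scalars. So $V'B=\Delta^\perp$.

A function in $V''$ acts on each block of $\Delta$ as the corresponding diagonal matrix
in $M(Z)$. Separating $u=0$ from $u\neq0$ and using \eqref{regular} for $E$, we have
$$\Delta=\bigl(M(X_0)\ten M(Y)\bigr)\times
\Bigl(M(X_0)\ten\bigoplus_tk^{\F_q^\times\times Y}t\Bigr)\ ,$$
where $t$ represents $E$ modulo scalars. Let $R\subseteq k^{\F_q^\times\times Y}$ be the
space of functions constant on every $\St(v)$, and let $R'$ be the space of functions
with sum zero on every $\St(v)$. Both are $E$-stable, and they are orthogonal complements
of each other in $k^{\F_q^\times\times Y}$. The spanning set of $B$ found above, together
with \eqref{full}, gives
$$B=\bigl(B(H_0)\ten M(Y)\bigr)\times\Bigl(M(X_0)\ten\bigoplus_tRt\Bigr)\ ,$$
and consequently
$$\Delta\cap B^\perp=\bigl(B(H_0)^\perp\ten M(Y)\bigr)\times
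\Bigl(M(X_0)\ten\bigoplus_tR't\Bigr)\ .$$
Now $V_0B(H_0)=B(H_0)^\perp$ by hypothesis, $V_1M(Y)=M(Y)$ and $V_0M(X_0)=M(X_0)$ by
\eqref{full}, and $V_1R=R'$ by \ref{stars}\,(ii). Hence $V''B=\Delta\cap B^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rows}]
Clearly (ii) implies (i), and (i) implies (iii) by \ref{main} or by
\cite[Theorem 1.1]{KKL}. Assume (iii). The trivial group realises the row $(1)$.
For $p=2$, the row $(2)$ is realised by the character of degree $2$ of the dihedral group
of order $8$, whose quotient is symmetric by \cite[1.8]{KKL}.

For any other row, choose $\delta$ and $\zeta$ as follows. If $p$ is odd, take $\delta=p$
and $\zeta$ of order $p$. If $p=2$ and $4$ divides every $d_i$, take $\delta=4$ and
$\zeta=-1$. Otherwise take $\delta=2$ and $\zeta$ of order $4$. In each case
$(\zeta-1)^2$ divides $\delta$, and $\delta$ divides every $d_i$.
By \ref{start} and $l-1$ applications of \ref{step}, there is an admissible pair $(H,V)$
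on a set $X$ with row $(d_1,\ldots,d_l)$ and $VV=k^X$. Then \ref{admissible} yields (ii).
If $\zeta=-1$, then all nonzero matrix entries of $G(H,V,\zeta)$ are, up to sign, roots of
unity of odd order. So $\chi$ is $2$-rational in that case.
\end{proof}

\section{An example} \label{exampleSection}

The following example proves Proposition \ref{sharp}.

\begin{Example}
Let $p$ be odd, and let $\zeta$ have order $p$. Let $T=\F_{p^2}^\times$, which we also
regard as $\F_p^2-\{0\}$. The abelian group $H=T\times\F_p\times\F_p$ acts regularly by
permutation matrices on its underlying set $X$. We denote the points of $X$ by $(z,x,y)$.
The subgroup $\F_p^\times$ of $T$ has $m=p^2(p+1)$ orbits on $X$, and $|X|=(p-1)m$.
In this example, spans of functions are taken over $\F_p$ unless stated otherwise.

For $j\geq0$, let $A_j$ be the space of functions $f:T\to\F_p$ with $f(az)=a^jf(z)$ for
all $a\in\F_p^\times$. It has dimension $p+1$. Let $R_j$ be the sum of the spaces
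$A_jx^ay^b$ with $0\leq a,b\leq p-1$. Then $R_j$ has dimension $m$, it depends only on $j$
modulo $p-1$, and $\F_p^X=\bigoplus_{j=0}^{p-2}R_j$.
For $0\leq j\leq p-1$, let $L_j\subseteq A_j$ consist of the functions given by binary
forms of degree $j$. It has dimension $j+1$ and no common zero on $T$. Set
$$U_j=L_jx^jy^j+\sum_{a<j}A_jx^ay^j+\sum_{b<j}\ \sum_{a=0}^{p-1}A_jx^ay^b
\ \subseteq\ R_j\ .$$
Then $\dim U_j=j(p^2+2p+2)+1$, and hence
\begin{equation} \label{dims}
\dim U_j+\dim U_{p-1-j}=m\ .
\end{equation}
The space $V=U_1=L_1xy+A_1y+\sum_aA_1x^a$ is $H$-stable, so we can form the metabelian
group $G=G(H,V,\zeta)$. Let $\chi$ be the character of $\CO[X]$. We verify the hypotheses
of \ref{criterion} with $\varpi=\zeta-1$ and $s=2p-2$.

\smallskip
We first show that
\begin{equation} \label{powers}
V^j=U_j\quad(0\leq j\leq p-1)\ ,\qquad V^j=R_j\quad(j\geq p)\ .
\end{equation}
Note that $L_jL_1=L_{j+1}$ for $j\leq p-2$, and that $L_jA_1=A_jA_1=A_{j+1}$.
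Let $1\leq j\leq p-2$. Comparing degrees, first in $y$ and then in $x$, gives
$U_jV\subseteq U_{j+1}$. Conversely, the first summand of $U_{j+1}$ is
$(L_jx^jy^j)(L_1xy)$. The second is the product of the first two summands of $U_j$ with
$A_1y$. The third is the sum of the products $(A_jy^b)(A_1x^a)$ with $b\leq j$.
So $U_jV=U_{j+1}$. For $j=p-1$ the products $(A_jy^b)(A_1x^a)$ span $R_p$, so $V^p=R_p$.
Since $A_1\subseteq V\subseteq R_1$, the rest of \eqref{powers} follows.

Set $D_j=\sum_{i\leq j}V^i$. By \eqref{powers} we have $D_s=\F_p^X$. For $0\leq j\leq p-2$
we have
$$D_j=\bigoplus_{i=0}^jU_i\ ,\qquad
D_{s-1-j}\supseteq\bigoplus_{i=1}^{p-2-j}R_i\ \oplus\ \bigoplus_{i=0}^jU_{p-1-i}\ .$$
By \eqref{dims}, this gives $\dim D_j+\dim D_{s-1-j}\geq(p-1)m=|X|$.
By \eqref{regular} and \eqref{filtration} we have $\dim_kF_j\geq|X|\dim D_j$.
Thus $F_s=M(X)$ and $\sum_{j<s}\dim_kF_j\geq s|X|^2/2$.

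\smallskip
It remains to consider traces. We have $\chi(\zeta^fh)=0$ for $h\neq1$. Let $f\in V$, and
let $w$ be the number of $\F_p^\times$-orbits in $X$ on which $f$ is nonzero.
The sum of the values of $\zeta^f$ over an orbit is $-1$ if $f$ is nonzero there, and
$p-1$ otherwise. Hence
$$\chi(\zeta^f)=(p-1)m-pw\ .$$
In particular, $\chi$ is rational-valued. The sum of the values of $f^{p-1}$ on $X$ is $-w$
in $\F_p$. On the other hand $f^{p-1}\in U_{p-1}$, and every function in $U_{p-1}$ has sum
zero. Indeed, $\sum_{x\in\F_p}x^a=0$ for $0\leq a<p-1$. This deals with the last two
summands of $U_{p-1}$, and it also shows that every binary form of degree $p-1$ has sum zero
on $T$. So $p$ divides $w$, and all values of $\chi$ lie in $p^2\CO=\varpi^s\CO$.

By \ref{criterion}, the character $\chi$ is irreducible and $\OG e(\chi)$ is symmetric.
Its row is that of the regular $kH$-module, which consists of $p^2-1$ entries equal to $p^2$.
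\end{Example}

\end{document}
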